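# Every local metric of the Gaussian free field is determined by the field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gwynne and Miller proved that a local metric of the Gaussian free field is determined by the field, provided that it is already determined up to bi-Lipschitz equivalence. We remove this hypothesis. More generally, a random lower semicontinuous length metric on a locally compact space is determined by a σ-algebra 𝒢 if and only if the costs of crossing any two nested shells are conditionally independent given 𝒢. On compact spaces the metric may also be degenerate or asymmetric. As an application, tightness of local approximations gives subsequential convergence in probability.

## 1. Introduction

### 1.1 Previous results

Let $h$ be a Gaussian free field (GFF) on a connected open set $U\subset\mathbb C$. As in [GM], this includes restricted and recentred whole-plane fields. Let $D$ be a random length metric on $U$, coupled with $h$, which induces the Euclidean topology. Write $D(\cdot,\cdot;V)$ for its internal metric on an open set $V$.

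Gwynne and Miller [GM] call $D$ a *local metric* for $h$ if, for each open $V\subset U$, the metric $D(\cdot,\cdot;V)$ is conditionally independent of $\big(h|_{U\setminus V},D(\cdot,\cdot;U\setminus\overline V)\big)$ given $h|_V$. Several metrics are *jointly local* if this holds for the tuples of their internal metrics. They are *$\xi$-additive* if, after multiplication by $e^{-\xi h_r(z)}$, they are also jointly local for $h-h_r(z)$ whenever $B_r(z)\subset U$. Here $h_r(z)$ is the circle average.

The definition allows $D$ to contain randomness beyond $h$. The main measurability result of [GM] excludes this under an extra assumption.

> **[GM, Theorem 1.7].** Let $D$ be local for $h$, and let $D,\widetilde D$ be conditionally independent copies given $h$. Suppose that a.s. $\widetilde D\le C_hD$ for a finite constant $C_h$ depending only on $h$. Then $D$ is a.s. determined by $h$.

Their Theorem 1.6 gives such a bi-Lipschitz bound for jointly local, $\xi$-additive metrics that satisfy an annulus estimate with probability close to one at all small scales. Their Corollary 1.8 combines the two theorems. It was applied to subsequential limits of Liouville first passage percolation in [DFGPS].

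Measurability has since been proved for several other models:

- by Pfeffer [P], for the lower semicontinuous metrics of supercritical Liouville quantum gravity;
- by Ding, Fan and Huang [DFH], for critical long-range percolation;
- by Contreras Hip and Zhuang [CZ], for exponential metrics of log-correlated fields on $\mathbb R^d$;
- by Shiraishi [Sh], for pseudometrics built from three-dimensional Brownian motion.

These results concern particular models. The standard method, from [GM], is the Efron–Stein inequality, which requires a bound on the effect of resampling a small region. To my knowledge, it was not known whether locality alone suffices.

### 1.2 New results

**Theorem 1.** *Every local metric $D$ for a GFF $h$ is a.s. determined by $h$. Moreover, $D(\cdot,\cdot;V)$ is a.s. determined by $h|_V$ for every open $V\subset U$.*

*Consequently, metrics that are individually local for $h$ are jointly local in every coupling. If they are individually $\xi$-additive, they are jointly $\xi$-additive.*

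Thus Theorem 1.7 and Corollary 1.8 of [GM] hold with every hypothesis other than locality deleted. In their Theorem 1.6, it suffices to assume locality and additivity of each metric separately; the annulus estimate there is unchanged.

Theorem 1 follows from a result that involves no Gaussian field. Let $X$ be a locally compact separable metrizable space.

A **cost** on $X$ is a lower semicontinuous function $D:X\times X\to[0,\infty]$ with $D(x,x)=0$ and $D(x,z)\le D(x,y)+D(y,z)$. It need not be symmetric, finite, or positive off the diagonal. Put $D(A,B)=\inf_{A\times B}D$, with $\inf\emptyset=\infty$.

- A cost is **convex** if, whenever $0<t<D(x,y)<\infty$, some $z$ satisfies $D(x,z)\le t$ and $D(z,y)\le D(x,y)-t$.
- A continuous path $\gamma:[0,L]\to X$ is *admissible*, with duration $L$, if $D(\gamma(s),\gamma(t))\le|t-s|$ for all $s,t$. A cost is a **length metric** if it is symmetric and positive off the diagonal, and $D(x,y)$ is the infimum of the durations of admissible paths from $x$ to $y$. Restricting to paths in $O$ defines $D(x,y;O)$.

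By arclength parametrization, the metrics of [GM] are length metrics in this sense. The definition also allows a dense set of points at infinite distance from all others, as occurs in [P].

A **shell** is a pair $(K,V)$, where $K$ is nonempty and compact and $V\supset K$ is open with compact closure. Its *body* is $\overline V\setminus\operatorname{int}K$, and its *crossing cost* is
$$T(K,V)=D(K,X\setminus V).$$
Two shells $(K,V)$ and $(K',V')$ are **nested** if $\overline V\subset\operatorname{int}K'$. Nested shells have disjoint compact bodies.

For a *random cost* we require $D(A,B)$ to be a random variable for all compact $A,B$. It is *determined by* a σ-algebra $\mathcal G$ if each of these variables is a.s. equal to a $\mathcal G$-measurable one. Probability spaces are standard Borel, so regular conditional probabilities exist.

**Theorem 2.** *Let $D$ be a random cost on $X$. Assume that either*

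*(a) $X$ is compact and $D$ is a.s. convex, or*

*(b) $D$ is a.s. a length metric.*

*Then $D$ is determined by $\mathcal G$ if and only if the following holds.*

**(S)** *For every two nested shells, the two crossing costs are conditionally independent given $\mathcal G$.*

The "only if" direction is trivial. Condition (S) asks only for pairwise independence of scalar random variables. No moment bound, scaling property, stationarity or planarity is assumed.

Section 6 applies Theorem 2 to convergence in probability. Section 7 shows that its geometric hypotheses cannot be dropped.

### 1.3 The idea

Condition on $\mathcal G$, fix a target set $B$, and let $u(C)=\mathbb E e^{-D(C,B)}$. Let $N_t$ be the metric ball of radius $t$ around a set $A$. Until the ball reaches $B$, the process $e^{-t}u(N_t)$ should be a martingale. It has finite variation because $u$ is monotone. A jump within time $\delta$ forces the ball to cross two nested shells, and we show that this has probability $O(\delta^2)$. So the martingale should be constant. The proof makes this precise through a differential inequality for moments.

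Aldous [A] used the martingale of expected remaining passage time, together with submultiplicativity of passage times, to prove weak concentration on finite graphs with exponential weights. Our argument is also related to the classical fact that an increasing time-homogeneous diffusion is deterministic; see [Sa]. The discretization in Lemma 3 is modelled on the treatment of local sets in [SS].

## 2. Two elementary facts

By lower semicontinuity, the infimum $D(A,B)$ is attained when $A,B$ are nonempty and compact. Suppose that compact sets $A_n\supset A$ and $B_n\supset B$ lie in a fixed compact set and converge to $A$ and $B$ in the Hausdorff sense. Then
$$D(A_n,B_n)\to D(A,B).\tag{1}$$
Indeed, $D(A_n,B_n)\le D(A,B)$, and minimizing pairs have their limit points in $A\times B$.

Fix a countable base of relatively compact open sets, and let $\mathcal Q$ be the family of finite unions of their closures. Every compact set is a decreasing intersection of members of $\mathcal Q$. By (1), the countably many numbers $D(A,B)$ with $A,B\in\mathcal Q$ determine $D$. In particular, $D$ is determined by $\mathcal G$ if and only if two conditionally independent copies of $D$ given $\mathcal G$ agree a.s.

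Next, let $D$ be a length metric, and let $O$ be an open set containing the body of a shell $(K,V)$. Then
$$T(K,V)=\inf_{x\in\partial K,\ y\in\partial V}D(x,y;O).\tag{2}$$
The inequality $\le$ is clear. For the reverse, take an admissible path from $K$ to $X\setminus V$. Stop it at its first exit from $V$, and discard the part before its last visit to $K$ prior to that exit. What remains joins $\partial K$ to $\partial V$ inside the body.

## 3. Proof of Theorem 2(a)

Fix a metric $d$ inducing the topology of the compact space $X$. Let $\mathcal K$ be the space of nonempty compact subsets of $X$, with the Hausdorff metric. For $C\in\mathcal K$ write $C^r=\{x:d(x,C)\le r\}$. The Borel σ-algebra of $\mathcal K$ is generated by the π-system of sets $\{C:C\cap B=\emptyset\}$ with $B$ closed.

### 3.1 Removing the conditioning

On a compact space, (S) is equivalent to the following.

**(I)** If $A_1,B_1,A_2,B_2\in\mathcal K$ and $\operatorname{int}B_1\cup\operatorname{int}A_2=X$, then $D(A_1,B_1)$ and $D(A_2,B_2)$ are conditionally independent given $\mathcal G$.

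Indeed, if $A_i$ meets $B_i$ for some $i$, then one of the variables is zero. Otherwise the covering condition says exactly that the shells $(A_i,X\setminus B_i)$ are nested. Shells of the form $(K,X)$ have constant crossing cost $\infty$.

Under almost every regular conditional probability given $\mathcal G$, the cost $D$ is a.s. convex, and the independence in (I) holds simultaneously for all eligible quadruples from $\mathcal Q$. It then holds for all eligible quadruples from $\mathcal K$. To see this, approximate the four sets from outside, which preserves the covering condition, and use (1).

We may therefore assume that $\mathcal G$ is trivial. We must show that each $D(A,B)$ is a.s. constant.

### 3.2 Metric balls

For $A\in\mathcal K$ and $t\ge0$, let
$$N_t(A)=\{y:D(A,y)\le t\}.$$
This set contains $A$. It is compact, being a projection of the compact set $\{D\le t\}\cap(A\times X)$. For $B\in\mathcal K$ and $s,t\ge 0$ we have
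$$N_t(A)\cap B\ne\emptyset\iff D(A,B)\le t,\tag{3}$$
$$D(N_t(A),B)=(D(A,B)-t)_+,\tag{4}$$
$$N_s(N_t(A))=N_{t+s}(A).\tag{5}$$

Statement (3) holds because infima are attained. In (4), the inequality $\ge$ is the triangle inequality. The inequality $\le$ is immediate unless $0<t<D(A,B)<\infty$, and in that case it follows from convexity applied to a minimizing pair. Taking $B$ to be a singleton in (4) gives (5).

We will use the following discretization. For each $n$, fix a finite cover $(Q_j)$ of $X$ by nonempty closed sets of $d$-diameter at most $1/n$. For an index set $J$ put $Q_J=\bigcup_{j\in J}Q_j$, and define
$$J(C)=\{j:Q_j\cap C\neq\emptyset\},\qquad \pi_n(C)=(Q_{J(C)})^{1/n}.$$
The map $\pi_n$ is Borel and has finite range, and $C\subset\pi_n(C)\subset C^{2/n}$. By (1), $D(C,B)=\lim_nD(\pi_n(C),B)$. Hence $D(C,B)$ is jointly measurable in $C$ and the sample point. By (3), so is $N_t(C)$.

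Let $D'$ be an independent copy of $D$, with balls $N'_t$.

**Lemma 3.** *Fix $A,B\in\mathcal K$ and $s,t\ge0$, and put $Z=N_t(A)$. Then*
$$(Z,D(Z,B))\overset{d}=(Z,D'(Z,B)),\tag{6}$$
$$(Z,N_{t+s}(A))\overset d=(Z,N'_s(Z)).\tag{7}$$

*Proof.* Fix $n$ and a nonempty index set $J$. By inclusion–exclusion and (3),
$$\mathbf 1\{J(Z)=J\}=\sum_{I\subset J}(-1)^{|I|}\,\mathbf 1\{D(A,Q_{J^c\cup I})>t\}.$$
The interior of $Q_{J^c\cup I}$ contains the open set $X\setminus Q_J$. The interior of $(Q_J)^{1/n}$ contains $Q_J$. By (I), each summand is independent of $D((Q_J)^{1/n},B)$; a summand with $J^c\cup I=\emptyset$ is constant. By linearity, for every bounded measurable $\phi$,
$$\mathbb E\big[\mathbf 1\{J(Z)=J\}\,\phi(D((Q_J)^{1/n},B))\big]=\mathbb P[J(Z)=J]\;\mathbb E\,\phi(D((Q_J)^{1/n},B)).$$
It follows that
$$\big(\pi_n(Z),D(\pi_n(Z),B)\big)\overset d=\big(\pi_n(Z),D'(\pi_n(Z),B)\big).$$
By (1), both sides converge a.s. in $\mathcal K\times[0,\infty]$ as $n\to\infty$. This gives (6).

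By (3) and (6), for every Borel set $H\subset\mathcal K$ and every closed $B$,
$$\mathbb P[Z\in H,\ N_s(Z)\cap B=\emptyset]=\mathbb P[Z\in H,\ N_s'(Z)\cap B=\emptyset].$$
The π–λ theorem and (5) now give (7). ∎

Call a deterministic set $C\in\mathcal K$ **stable** if $N_0(C)=C$ a.s. If $D$ is positive off the diagonal, every set is stable.

**Lemma 4.**

1. *For fixed $A\in\mathcal K$ and $t\ge 0$, the law of $N_t(A)$ is concentrated on stable sets.*
2. *If $A,B\in\mathcal K$ and $\mathbb P[D(A,B)>0]>0$, then $\mathbb P[D(A,B)\le\delta]=O(\delta)$ as $\delta\downarrow0$.*
3. *If $C$ is stable and $r>0$, then $\mathbb P[N_\delta(C)\not\subset C^r]=O(\delta^2)$ as $\delta\downarrow0$.*

*The implied constants may depend on the sets, on $r$, and on the law of $D$.*

*Proof.* (1) Let $Z=N_t(A)$. By (7) with $s=0$, we have $N_0'(Z)=Z$ a.s. Apply Fubini's theorem.

(2) Put $q(t)=\mathbb P[D(A,B)>t]$ and $Z=N_t(A)$. By (4) and (6),
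$$q(t+s)=\mathbb P[D'(Z,B)>s].$$
On this event $Z\cap B=\emptyset$, and also $D'(A,B)>s$ because $A\subset Z$. These two events are independent, so $q(t+s)\le q(t)q(s)$.

Choose $t_0>0$ with $q(t_0)>0$. For $0<\delta\le t_0$, let $m=\lfloor t_0/\delta\rfloor$. Then $q(t_0)\le q(m\delta)\le q(\delta)^m$, so
$$1-q(\delta)\le-\log q(\delta)\le m^{-1}\log(1/q(t_0))=O(\delta).$$

(3) Let $B=\{x:d(x,C)\ge r\}$. If $B$ is empty there is nothing to prove. Since $C$ is stable, $D(C,B)>0$ a.s. By (1), there is a deterministic $\eta\in(0,r)$ with $\mathbb P[D(C^\eta,B)>0]>0$.

Let $B_1=\{x:d(x,C)\ge\eta/2\}$, which contains $B$. Again by stability, $D(C,B_1)>0$ a.s. The interiors of $B_1$ and $C^\eta$ cover $X$, so $D(C,B_1)$ and $D(C^\eta,B)$ are independent. Both are at most $D(C,B)$. By part 2,
$$\mathbb P[N_\delta(C)\not\subset C^r]\le\mathbb P[D(C,B)\le\delta]\le\mathbb P[D(C,B_1)\le\delta]\;\mathbb P[D(C^\eta,B)\le\delta]=O(\delta^2).\qquad∎$$

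### 3.3 The moment inequality

Fix $A,B\in\mathcal K$. With the convention $e^{-\infty}=0$, define
$$u(C)=\mathbb E\,e^{-D(C,B)},\qquad C\in\mathcal K.$$
This is a Borel function with values in $[0,1]$. It is increasing under inclusion, and it equals $1$ on sets that meet $B$. By (1), $u(C^r)\downarrow u(C)$ as $r\downarrow0$.

For $\delta\ge0$, equations (6) and (4) give
$$\mathbb E\,u(N_\delta(C))=\mathbb E\,e^{-D'(N_\delta(C),B)}=\mathbb E\,e^{-(D(C,B)-\delta)_+}\le e^\delta u(C).$$
So the increment $\Delta=u(N_\delta(C))-u(C)$ satisfies
$$\Delta\ge0,\qquad \mathbb E\Delta\le(e^\delta-1)u(C).\tag{8}$$

Fix an integer $k\ge1$ and put
$$g_\delta(C)=\mathbb E\big[u(N_\delta(C))^k\big]-u(C)^k.$$
For $a\ge b\ge 0$ we have $a^k-b^k\le ka^{k-1}(a-b)$. Together with (8), this gives the uniform bound
$$0\le g_\delta(C)\le k(e^\delta-1).\tag{9}$$
Splitting according to whether $N_\delta(C)\subset C^r$, it also gives
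$$g_\delta(C)\le k\,u(C^r)^{k-1}(e^\delta-1)\,u(C)+\mathbb P[N_\delta(C)\not\subset C^r].$$
Suppose $C$ is stable. Divide by $\delta$, let $\delta\downarrow0$ using Lemma 4(3), and then let $r\downarrow0$. We obtain
$$\limsup_{\delta\downarrow0}\frac{g_\delta(C)}{\delta}\le k\,u(C)^k.\tag{10}$$

Now let $F(t)=\mathbb E[u(N_t(A))^k]$. By (7),
$$F(t+\delta)-F(t)=\mathbb E\,g_\delta(N_t(A)).$$
By (9), $F$ is Lipschitz. Also by (9), with $\delta=0$, we have $F(0)=u(A)^k$.

By Lemma 4(1), inequality (10) applies to almost every value of $N_t(A)$. The bound (9) justifies the reverse Fatou lemma, so for every $t\ge0$,
$$\limsup_{\delta\downarrow0}\frac{F(t+\delta)-F(t)}\delta\le kF(t).$$
Since $F$ is Lipschitz, it follows that $e^{-kt}F(t)$ is nonincreasing. Thus $F(t)\le(e^tu(A))^k$.

On the event $\{D(A,B)\le t\}$, the set $N_t(A)$ meets $B$, so $u(N_t(A))=1$. Therefore
$$\mathbb P[D(A,B)\le t]\le\big(e^tu(A)\big)^k\qquad\text{for all }t\ge0,\ k\ge1.$$
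Letting $k\to\infty$ shows that this probability is zero whenever $e^tu(A)<1$. Hence, almost surely,
$$e^{-D(A,B)}\le u(A)=\mathbb E\,e^{-D(A,B)}.$$
A bounded random variable that is a.s. at most its mean is a.s. constant. This proves Theorem 2(a). ∎

## 4. Proof of Theorem 2(b)

Let $D$ be a random length metric satisfying (S). Let $V\subset X$ be nonempty and open, with compact closure $Y$. A path from $V$ to its complement meets $\partial V$, so $D(x,X\setminus V)=D(x,\partial V)$ for $x\in Y$. Define
$$D_V(x,y)=\min\{D(x,y),\,D(x,\partial V)\},\qquad x,y\in Y.$$
This function is in general asymmetric and degenerate. We check that part (a) applies to it.

**It is a cost.** It is lower semicontinuous because $\partial V$ is compact, and it vanishes on the diagonal. We have both $D_V(x,z)\le D(x,\partial V)$ and $D_V(x,z)\le D(x,y)+D_V(y,z)$. Together these give the triangle inequality.

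**It is convex.** Suppose $0<t<L=D_V(x,y)<\infty$. For $\varepsilon>0$, take an admissible path from $x$ to $\{y\}\cup\partial V$ with duration in $[L,L+\varepsilon]$. Let $z_\varepsilon$ be its position at time $t$. Then
$$D(x,z_\varepsilon)\le t<D(x,X\setminus V),$$
so $z_\varepsilon\in V$. Also $D_V(z_\varepsilon,y)\le L+\varepsilon-t$. By lower semicontinuity, any limit point $z\in Y$ as $\varepsilon\downarrow0$ satisfies $D_V(x,z)\le t$ and $D_V(z,y)\le L-t$.

**It satisfies (I) on $Y$.** Let $A_i,B_i\subset Y$ be nonempty compact sets with $\operatorname{int}_YB_1\cup\operatorname{int}_YA_2=Y$. Put $V_i=V\setminus B_i$, so that
$$D_V(A_i,B_i)=D(A_i,X\setminus V_i).$$
If $A_i\not\subset V_i$ for some $i$, this variable is zero and there is nothing to check. Otherwise both pairs $(A_i,V_i)$ are shells in $X$. Since $A_2\subset V$, its interiors in $Y$ and in $X$ agree. Hence
$$\overline{V_1}\subset Y\setminus\operatorname{int}_YB_1\subset\operatorname{int}_XA_2.$$
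The shells are therefore nested, and (S) applies.

By part (a), $D_V$ is determined by $\mathcal G$. It remains to recover $D$.

Choose relatively compact open sets $W_m\uparrow X$. Let $D,\widetilde D$ be conditionally independent copies given $\mathcal G$. Almost surely $D_{W_m}=\widetilde D_{W_m}$ for all $m$; we work on this event.

Let $\gamma:[0,L]\to X$ be any $D$-admissible path. Its range $\Gamma$ lies in some $W=W_m$. The number $\rho=D(\Gamma,\partial W)$ is positive, possibly infinite, because $\Gamma$ and $\partial W$ are disjoint compact sets. For $x\in\Gamma$,
$$\widetilde D(x,\partial W)=\widetilde D_W(x,\partial W)=D_W(x,\partial W)=D(x,\partial W)\ge\rho.$$
If $0\le t-s<\rho$, then
$$\widetilde D_W(\gamma(s),\gamma(t))=D_W(\gamma(s),\gamma(t))\le t-s<\rho.$$
So the minimum defining $\widetilde D_W(\gamma(s),\gamma(t))$ is attained by its first term, and $\widetilde D(\gamma(s),\gamma(t))\le t-s$.

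Summing over a fine partition gives $\widetilde D(\gamma(0),\gamma(L))\le L$. Since $D$ is a length metric, $\widetilde D\le D$. By symmetry, $\widetilde D=D$. ∎

## 5. Proof of Theorem 1

We use two formal consequences of the definition of a local metric:

- internal metrics on disjoint open sets are conditionally independent given $h$ [GM, Lemma 2.4];
- $D(\cdot,\cdot;V)$ is conditionally independent of $h$ given $h|_V$ [GM, Lemma 2.3].

Take $X=U$ and $\mathcal G=\sigma(h)$. The bodies of two nested shells have disjoint open neighbourhoods $O$ and $O'$. By (2), the two crossing costs are functions of $D(\cdot,\cdot;O)$ and $D(\cdot,\cdot;O')$ respectively. These functions are measurable, since by continuity the infimum in (2) can be taken over a countable dense set. So (S) holds, and Theorem 2(b) shows that $D$ is determined by $h$.

Let $\Phi$ be a bounded measurable function of $D(\cdot,\cdot;V)$. Then a.s.
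$$\Phi=\mathbb E[\Phi\mid h]=\mathbb E\big[\Phi\,\big|\,h|_V\big].$$
So $D(\cdot,\cdot;V)$ is determined by $h|_V$.

If $D_1,\dots,D_n$ are each local, the tuple of their internal metrics on $V$ is therefore determined by $h|_V$. Given $h|_V$, it is conditionally independent of everything, which proves joint locality. Applying the same argument to the metrics $e^{-\xi h_r(z)}D_j$ and the field $h-h_r(z)$ proves the statement about additivity. ∎

The deduction of measurability used only the first of the two properties above. It therefore applies to any random field in any dimension.

## 6. From tightness to convergence in probability

Let $h$ be a random element of a Polish space. For each relatively compact open $O\subset X$, let $h_O$ be a measurable function of $h$, thought of as its restriction to $O$. Call $h$ **split** if, whenever $O$ and $O'$ have disjoint closures, the law of $(h_O,h_{O'})$ is absolutely continuous with respect to the product of its marginals.

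White noise is split. So is the zero-boundary GFF on $X=U$. To see this, choose a relatively compact open $W\supset\overline O$ whose closure misses $\overline{O'}$. The Markov property gives $h=h^0+\mathfrak h$, where $h^0$ is a zero-boundary GFF on $W$, and $\mathfrak h$ is independent of $h^0$ and harmonic on $W$. On $O$, the function $\mathfrak h$ agrees with an element of $C_c^\infty(W)$. By the Cameron–Martin theorem, the conditional law of $h|_O$ given $\mathfrak h$ is equivalent to the law of $h^0|_O$, and hence to the law of $h|_O$. Since $h|_{O'}=\mathfrak h|_{O'}$, the claim follows.

Let $D_n$ be random finite continuous length metrics on $X$, defined on the same probability space as $h$, with crossing costs $T_n$. Call the sequence **asymptotically local** if, for each shell $(K,V)$ and each relatively compact open $O$ containing its body, there are measurable $[0,1]$-valued functions $\theta_n$ such that
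$$e^{-T_n(K,V)}-\theta_n(h_O)\to0\quad\text{in probability}.$$
By (2), this holds for any Riemannian metrics whose tensor at $z$ depends only on the field within distance $r_n\to0$ of $z$.

**Theorem 5.** *Let $h$ be split. Let $(D_n)$ be asymptotically local, with laws tight for the local uniform topology on $C(X\times X)$. If $X$ is not compact, assume also that every subsequential limit in law is a.s. a length metric. Then every subsequence of $(D_n)$ has a further subsequence that converges in probability to a measurable function of $h$.*

*Proof.* Pass to a subsequence along which $(h,D_n)\to(h,D)$ in law. If $X$ is compact, then by compactness each $D_n$ is convex, and a uniform limit of continuous convex costs is a convex cost. So in all cases $D$ satisfies hypothesis (a) or (b) of Theorem 2. We verify (S) with $\mathcal G=\sigma(h)$.

Fix two nested shells. Choose relatively compact open neighbourhoods $O,O'$ of their bodies with disjoint closures. Let $a(D)$ and $b(D)$ be obtained by applying continuous functions $[0,\infty]\to\mathbb R$ to the two crossing costs.

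The crossing cost of $(K,V)$ is $D(K,X\setminus V)$, and it equals $D(K,\partial V)$ for length metrics. In both the compact and the noncompact case it is thus a distance between fixed compact sets. So we may regard $a$ and $b$ as bounded continuous functions on $C(X\times X)$.

By asymptotic locality, there are uniformly bounded functions $f_n,g_n$ with
$$a(D_n)-f_n(h_O)\to0,\qquad b(D_n)-g_n(h_{O'})\to0\qquad\text{in }L^1.$$
Let $\mu$ and $\nu$ be the laws of $h_O$ and $h_{O'}$. Along a further subsequence, $f_n\to f$ weak-$*$ in $L^\infty(\mu)$ and $g_n\to g$ weak-$*$ in $L^\infty(\nu)$. Finite sums of product functions are dense in $L^1(\mu\otimes\nu)$. Hence $f_n\otimes g_n\to f\otimes g$ weak-$*$ in $L^\infty(\mu\otimes\nu)$.

Let $G$ be bounded and continuous. Since $h$ is split, the signed measure $H\mapsto\mathbb E[G(h);(h_O,h_{O'})\in H]$ has a density $\kappa\in L^1(\mu\otimes\nu)$. Therefore
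$$\mathbb E[G(h)a(D)b(D)]=\lim_n\int (f_n\otimes g_n)\,\kappa\,d(\mu\otimes\nu)=\mathbb E[G(h)f(h_O)g(h_{O'})].$$
So $\mathbb E[a(D)b(D)\mid h]=f(h_O)g(h_{O'})$. The same computation with one factor replaced by $1$ gives $\mathbb E[a(D)\mid h]=f(h_O)$ and $\mathbb E[b(D)\mid h]=g(h_{O'})$. This proves (S). By Theorem 2, $D=\Psi(h)$ a.s. for some measurable $\Psi$.

The last step is standard. Let $\varrho$ metrize $C(X\times X)$, and let $\varepsilon>0$. By Lusin's theorem, $\Psi$ is continuous on a closed set $H$ with $\mathbb P[h\notin H]<\varepsilon$. The set
$$\{(w,E):w\in H,\ \varrho(E,\Psi(w))\ge\varepsilon\}$$
is closed and has probability zero under the law of $(h,D)$. The portmanteau theorem gives $\limsup_n\mathbb P[\varrho(D_n,\Psi(h))\ge\varepsilon]\le\varepsilon$. ∎

When $X$ is compact, Theorem 5 requires no lower bound on distances.

## 7. Sharpness

In each example below, $\mathcal G$ is trivial and (S) holds, but $D$ is not deterministic. Let $\zeta$ be uniform on $[1/2,1]$.

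**The convexity or length hypothesis is needed.** On $[0,1]$, let $D(x,y)=\min\{|x-y|,\zeta\}$. This is a continuous metric. In (I), the point $1/2$ lies in $B_1$ or in $A_2$. The corresponding pair of sets is then at Euclidean distance at most $1/2$, so its $D$-distance is deterministic.

**Lower semicontinuity is needed.** On $[0,1]$, start with the Euclidean metric. With probability $1/2$, put $0$ at infinite distance from all other points. Every hypothesis except lower semicontinuity holds. If $0$ is interior to $A$ or to $B$, then $D(A,B)$ is the Euclidean distance. So one of the two variables in (I) is always deterministic.

**Compactness is needed in (a).** On $\mathbb R$, the function $D(x,y)=\zeta\,(y-x)_+$ is a continuous convex cost, and all its crossing costs are zero.
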